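# Congruences for the Legendre polynomial $P_{[p/6]}(t)$ modulo $p^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>3$ be a prime. Z.-H. Sun proved that the Legendre polynomial $P_{[p/6]}$ gives, modulo $p$, the trace of Frobenius of the curve $y^2=x^3+mx+n$, where $p\nmid m$. We lift this congruence to the modulus $p^2$ for every such elliptic curve, ordinary or supersingular. The main new term is the $p$-adic logarithm of an explicit algebraic number. For curves with complex multiplication and split primes $p$ we relate $P_{[Np/6]}$ to $P_{[N/6]}$ modulo $(Np)^2$, and we compute the algebraic number for all eleven arguments considered by Sun.

## 1. Introduction

The Legendre polynomials are defined by $(1-2tx+x^2)^{-1/2}=\sum_{k\ge0}P_k(t)x^k$. Throughout, $p>3$ is a prime, $[x]$ is the integer part of $x$, $(\frac aN)$ is the Jacobi symbol, $\chi(N)=(\frac N3)$, and $\log$ is the $p$-adic logarithm. Z.-H. Sun [S] proved that for $p$-integral $t$,
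$$P_{[\frac p6]}(t)\equiv-\Big(\frac3p\Big)\sum_{x=0}^{p-1}\Big(\frac{x^3-3x+2t}p\Big)\pmod p.\tag{1.1}$$
To state his general result, put $c=-m/3$ and define polynomials $A_N=A_N(m,n)$ by
$$\frac{z-cz^5}{\sqrt{1+nz^6+c^3z^{12}}}=\sum_{(N,6)=1}A_Nz^N,\qquad\text{so that}\qquad A_N=\Big(\frac3N\Big)(\sqrt c)^{\frac{N-1}2}P_{[\frac N6]}\Big(\frac n{2c\sqrt c}\Big).$$
Let $a_p=-\sum_{x=0}^{p-1}(\frac{x^3+mx+n}p)$. Theorem 2.1 of [S] says that $A_p\equiv a_p\pmod p$ when $p\nmid m$. Sun deduced a formula for $a_p^2$ modulo $p$, and evaluated $P_{[p/6]}(t)$ modulo $p$ at eleven values of $t$ coming from complex multiplication (CM).

Zhang [Z] extended the formula for $a_p^2$ to number fields, still modulo a prime. Beukers [B] and Sun and Ye [SY] evaluated the related truncated hypergeometric series modulo $p^3$ at CM points and split primes. These results do not give $P_{[p/6]}(t)$ modulo $p^2$, since the polynomial agrees with the truncated series only modulo $p$. Coster and Van Hamme [CV] proved congruences modulo $p^{2r}$ for $P_{(Np^r-1)/2}$ at CM points. There the symmetry $P_\nu=P_{-1-\nu}$ removes the first-order variation in the degree, which is the term we have to find. For $t=0$ the problem concerns a single binomial coefficient, and congruences of that kind go back to Chowla, Dwork and Evans [CDE]; see [BEW, Chapter 9].

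Let $E$ be the elliptic curve $Y^2=X^3+mX+n$ with $m\ne0$, and put $\omega=dX/2Y$ and $\omega'=-dX/4Y^3$. We identify an endomorphism $\phi$ of $E$ with the scalar by which it multiplies $\omega$, and write $\bar\phi$ for its dual. Let $\zeta$ be a primitive cube root of unity and $\bar\zeta=\zeta^{-1}$. Cardano's substitution gives a curve of genus 3 with three maps to $E$:
$$C:\ uv=c,\quad Y^2=u^3+v^3+n,\qquad \rho_i(u,v,Y)=(\zeta^iu+\zeta^{-i}v,\,Y).$$
The divisor of $w=u/v$ is supported on the two points at infinity, and each $\rho_i$ sends both of them to the origin. Hence
$$\Lambda(\phi)=\text{the norm of $w$ along the map }\ \rho_1+\phi\rho_0:C\to E$$
is a nonzero constant. It is unchanged when the Weierstrass equation is rescaled, and it is an algebraic number when $E$ has CM.

Suppose that $m,n\in\mathbb Z_p$ and $p\nmid m(4m^3+27n^2)$. Since $\omega'$ is cohomologous to $-\frac{3(2mX+3n)}{2(4m^3+27n^2)}\omega$, the forms $\omega,\omega'$ are a basis of $H^1_{dR}(E/\mathbb Z_p)$. Let $\kappa\in p\mathbb Z_p$ be the coefficient of $\omega$ in $F\omega$, where $F$ is the crystalline Frobenius.

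Let $\pi$ be a non-unit root of $x^2-a_px+p$, and put $\bar\pi=p/\pi$ and $W=W(\overline{\mathbb F}_p)$. The reduction of $E$ has a lift to $W[\pi]$ on which Frobenius lifts to the endomorphism $\pi$ (Deuring, Serre–Tate; see [G, §2] for the supersingular case). We compute $\Lambda(\pi)$ on this *Deuring lift*. Our main result is
$$A_p\equiv\frac{c^{p-1}+3}4\,a_p-\kappa+\frac{\log\Lambda(\pi)}{4(\bar\zeta-\zeta)}\pmod{p\pi}.\tag{1.2}$$
As $p\pi W[\pi]\cap\mathbb Z_p=p^2\mathbb Z_p$, this determines $A_p$ modulo $p^2$ in the supersingular case as well as the ordinary one.

When $E$ has CM, one algebraic number serves for all split primes, and we determine $A_{Np}$ in terms of $A_N$ modulo $(Np)^2$. For example, if $p=A^2+3B^2$ with $A\equiv1\pmod3$, then
$$\Big(\frac3p\Big)(\sqrt5)^{\frac{p-1}2}P_{\frac{p-1}6}\Big(\frac{11\sqrt5}{25}\Big)\equiv\frac{5^p+7}{12}\Big(2A-\frac p{2A}\Big)\pmod{p^2}.\tag{1.3}$$
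At inert primes the same number gives $A_{p^2}$ modulo $p^3$. For $A_p$ itself at an inert prime we have only (1.2), in which the lift depends on $p$.

The use of an endomorphism lifting Frobenius comes from [CV]. Section 2 combines Dwork's Boyarsky principle [D] with the pole reduction of [K]. The number $\Lambda(\phi)$ is the intersection of a higher Chow cycle on $E\times E$ with the graph of an endomorphism. Mellit [M] used such intersections, for a different cycle, to evaluate higher Green's functions, and Zhou [Zh] related those functions to Legendre functions. The factorizations in Section 5 are of the type found in [GZ] and [Li].

## 2. A general formula for $A_{Np}$

Put $Z=z^6$ and $Q_n=1+nZ+c^3Z^2$. We expand functions on $C$ at one of the points at infinity by setting $u=z^{-2}$ and $Y=-z^{-3}Q_n^{1/2}$. Let
$$\theta=z\frac d{dz},\qquad e_1=zQ_n^{-1/2},\qquad e_5=-cz^5Q_n^{-1/2},\qquad e_j'=\frac{\partial e_j}{\partial n}=-\frac{e_j}{2Y^2},$$
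with indices read modulo 6. Then $e_1+e_5=\sum A_Nz^N$, $e_1\,dz/z=du/2Y$ and $e_5\,dz/z=dv/2Y$. For a function $f$ that is odd in $Y$, let $[f]$ be the cohomology class of $f\,dz/z$. The deck transformation of $\rho_i$ exchanges $\zeta^iu$ and $\zeta^{-i}v$, so
$$\rho_{i*}[e_j]=\zeta^{-ij}\omega,\qquad\rho_{i*}[e_j']=\zeta^{-ij}\omega'.\tag{2.1}$$
For $g=\rho_1+\phi\rho_0$ put $g_j=\zeta^j+\phi$ and $\bar g_j=\zeta^{-j}+\bar\phi$. Then $g^*\omega=(g_1e_1+g_5e_5)\,dz/z$ and
$$g_*[e_j]=\bar g_j\omega,\qquad g_1\bar g_1+g_5\bar g_5=\deg g,\qquad g_1\bar g_1-g_5\bar g_5=(\bar\zeta-\zeta)(\phi-\bar\phi).\tag{2.2}$$

In the rest of this section and in Section 3, $\mathcal O$ is $W$ or $W[\sqrt{-p}]$, and $\pi$ is a uniformizer of $\mathcal O$. We assume that
$$c^{p-1}=1,\qquad n\in\mathcal O,\qquad n^p\equiv n\pmod\pi,\qquad n^2-4c^3\in\mathcal O^\times,$$
and that $E$ has supersingular reduction if $\mathcal O\ne W$. Both $C$ and $E$ then have good reduction, defined over $\mathbb F_p$.

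Let $\mathcal R$ be the weak completion of the coordinate ring $\mathcal O[u,v,Y,1/Y]$. We use the following standard facts about Monsky–Washnitzer cohomology with coefficients in $\mathcal O[1/p]$; see [P] and [K].

- The odd part of $H^1(\mathcal R)$ is $H^1_{dR}(C)$, and $H^1_{dR}(E)$ injects into the cohomology of any nonempty affine open subset of the reduction of $E$.
- Traces along finite maps commute with $d$. The maps they induce on cohomology are functorial in the reductions.
- The trace along a lift of Frobenius induces $V=pF^{-1}$.

The substitution $z\mapsto z^p$ defines an $\mathcal O$-linear lift $\sigma$ of Frobenius on $\mathcal R$. The trace of $f\,dz/z$ along $\sigma$ is $(Uf)\,dz/z$, where $U\sum b_Nz^N=\sum b_{Np}z^N$. Thus $V[f]=[Uf]$. Note also that $U\theta=p\theta U$.

**Lemma 2.1.** *For $j\in\{1,5\}$ there is a matrix $\Psi_j=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}$ over $\mathcal O[[\theta]]$, with coefficients tending to zero geometrically, such that*
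$$U\binom{e_{jp}}{e'_{jp}}=\Psi_j(\theta)\binom{e_j}{e_j'}.\tag{2.3}$$
*Write $\alpha=\sum\alpha_i\theta^i$, and similarly for the other entries. Then:*

(i) *$V\omega=\alpha_0\omega+\beta_0\omega'$ and $V\omega'=\gamma_0\omega+\delta_0\omega'$.*

(ii) *$\alpha\equiv\alpha_0+pH(n)\theta\pmod{p\pi}$, where $H\in\mathbb Z_p[x]$ depends only on $p,c,j$. Moreover $\gamma_0\beta_1\equiv\delta_0\alpha_1\pmod{p^2}$.*

(iii) *If $\mathcal O=W$, then $\alpha_1,\beta_0,\gamma_1,\delta_0\in pW$ and*
$$\Psi_j\equiv\begin{pmatrix}\alpha_0+\alpha_1\theta&\beta_0\\\gamma_0+\gamma_1\theta&\delta_0\end{pmatrix}\pmod{p^2}.$$

Proof. Write $Q=Q_n$ and $Q'=dQ/dZ$. Let $M_k$ be the module of functions $z^jG(Z)Q^{-k-1/2}$ with $G\in\mathcal O[Z]$ and $\deg G\le2k$. Then $M_0=\mathcal Oe_j$. Since $Q,ZQ',Z$ is a basis of the polynomials of degree at most 2, with determinant $\pm2c^3$, the module $M_1$ has the basis $e_j,\theta e_j,e_j'$.

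Let $k\ge2$. The resultant of $Q$ and $ZQ'$ is a unit, so every $G$ as above is $G_1Q+G_2ZQ'$ with $\deg G_i\le2k-2$. Also
$$\theta\big(z^jG_2Q^{1/2-k}\big)\equiv-3(2k-1)z^jG_2ZQ'Q^{-1/2-k}\pmod{M_{k-1}}.$$
Hence $(2k-1)M_k\subset M_{k-1}+\theta M_{k-1}$. By induction, every element of $1\cdot3\cdots(2k-1)M_k$ is an $\mathcal O$-linear combination of the $\theta^ie_j$ with $i\le k$ and the $\theta^ie_j'$ with $i<k$.

Write $Q_n^p=Q_{n^p}(Z^p)+pR$, where $R\in\mathbb Z_p[n,Z]$ has degree at most $2p$ in $Z$. Then
$$Q_n^{-p/2}=\sum_{k\ge0}\binom{-1/2}kp^kR^k\,Q_{n^p}(Z^p)^{-k-1/2}.$$
Both $e_{jp}Q_n^{p/2}$ and $e'_{jp}Q_n^{p/2}$ are polynomials in $z$ of degree less than $6p$, with exponents congruent to $jp$ modulo 6. Multiply the expansion by either of them and apply $U$. The $k$th term then lies in $\binom{-1/2}kp^kM_k$, where $M_k$ is formed with $n^p$ in place of $n$. Therefore
$$U\binom{e_{jp}}{e'_{jp}}=\Phi(\theta)\binom{e_j}{e_j'}\Big|_{n\to n^p},\qquad\Phi=\sum_{k\ge0}\frac{p^k}{k!}\Phi_k,$$
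where $\Phi_k$ has entries in $\mathcal O[\theta]$, of degree at most $k$ in the first column and less than $k$ in the second. In particular
$$\Phi\equiv\begin{pmatrix}a+b\theta&b_1\\a'+b_2\theta&b_3\end{pmatrix}\pmod{p^2},\qquad b=pH(n),\quad b_1,b_2,b_3\in p\mathcal O.\tag{2.4}$$

We now return from $n^p$ to $n$. Legendre's differential equation gives
$$(4c^3-n^2)\frac{\partial e_j'}{\partial n}=2ne_j'-\frac{(\theta-j)(\theta-j+6)}{36}e_j.$$
Put $\Delta=n^p-n$ and $\epsilon=2n/(4c^3-n^2)$. Taylor's formula yields (2.3) with $\Psi_j=\Phi T$ and $T=\sum_r\frac{\Delta^r}{r!}T_r$. Here the rows of $T_r$ express $\partial_n^re_j$ and $\partial_n^{r+1}e_j$ in terms of $e_j,e_j'$, and they consist of polynomials in $\mathcal O[\theta]$ of degree at most $r+1$. Since $\operatorname{ord}_p(\Delta^r/r!)\ge r/4$, the coefficients of $\Psi_j$ decay geometrically. Taking classes in (2.3) and applying $\rho_{0*}$ gives (i).

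For $r\ge3$ we have $\Delta^r/r!\in\pi^3\mathcal O$. Hence
$$T_{11}\equiv1,\quad T_{22}\equiv1+\epsilon\Delta\pmod{\pi^2},\qquad T_{21}\equiv0\pmod\pi,\qquad T_{12}\equiv\Delta+\tfrac12\epsilon\Delta^2\pmod{\pi^3}.$$
Together with (2.4) this proves (iii). By (i), $a\equiv\alpha_0+\delta_0=a_p\pmod\pi$, so $a\pi\in p\mathcal O$ for both choices of $\mathcal O$. Multiplying out $\Phi T$ now gives
$$\alpha\equiv a+b\theta\pmod{p\pi},\qquad\beta_1\equiv b\Delta\pmod{p^2},\qquad\delta_0\equiv\gamma_0\Delta\pmod p.$$
These congruences imply (ii). ∎

Put $A_N'=\partial A_N/\partial n$. Comparing coefficients of $z^N$ in (2.3), we get
$$\binom{A_{Np}}{A'_{Np}}=\Psi_j(N)\binom{A_N}{A_N'}\qquad\text{for }N\equiv j\pmod6.\tag{2.5}$$

## 3. A formula for $\log\Lambda(\phi)$

Let $q=p$ or $p^2$. When $q=p^2$, we replace $\sigma,U,V$ in this section by their squares, and $\Psi_j(\theta)$ by $\Psi_{jp}(p\theta)\Psi_j(\theta)$. Then (2.3), with $jq$ in place of $jp$, and Lemma 2.1(i) remain true.

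For an endomorphism $\phi\notin\mathbb Z$ of $E$, put
$$\lambda=\frac{\log\Lambda(\phi)}{4(\bar\zeta-\zeta)(\phi-\bar\phi)},\tag{3.1}$$
and let $\eta=\omega'-s\omega$ be the eigenvector of $\phi^*$ with eigenvalue $\bar\phi$.

**Theorem 3.1.** *Suppose that $E/\mathcal O$ has an endomorphism $\phi\notin\mathbb Z$, and that the uniformizer $\pi$ is an endomorphism lifting the $q$-power Frobenius. Put $\bar\pi=q/\pi$. Then $\Lambda(\phi)$ is a unit, and the entries of $\Psi_j$ satisfy*
$$\alpha_0=\bar\pi,\qquad\beta_0=0,\qquad\alpha_1+s\beta_1=\chi(j)\,(\chi(q)q-1)\,\bar\pi\lambda.$$
*In particular, $\lambda$ does not depend on the choice of $\zeta$ or $\phi$.*

Proof. We have $V=\pi_*$, so $V\omega=\bar\pi\omega$. This gives $\alpha_0$ and $\beta_0$.

Put $g=\rho_1+\phi\rho_0$, $h=\rho_q+\phi\rho_0$ and $\Lambda=\Lambda(\phi)$. Since $\pi\phi=\phi\pi$, we have $g\sigma\equiv\pi h$ modulo the maximal ideal. Exchanging $u$ and $v$ exchanges $\rho_1$ and $\rho_2$ and inverts $w$, so $N_h(w)=\Lambda^{\chi(q)}$. The point $g\sigma-\pi h\in E(\mathcal R)$ lies in the formal group. Its formal logarithm $f\in\pi\mathcal R$ is odd in $Y$ and satisfies
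$$df=\sigma^*g^*\omega-\pi\,h^*\omega.\tag{3.2}$$
We shall compute $g_*[Uf]$ in two ways.

As $g_1-g_5$ is a unit, $g$ and $h$ have separable reductions. Choose a nonempty affine open subset of the reduction of $E$, defined over $\mathbb F_p$, over which both maps are finite étale and whose preimages avoid $Y=0,\infty$. We work over this set. There $w$ is a unit, so $\Lambda$ is a unit. Define the derivation $\partial$ by $dx=(\partial x)g^*\omega$, and on the $\pi$-adic completions put
$$\sigma_1^*=\sum_{k\ge0}\frac{(-f)^k}{k!}\,\sigma^*\partial^k.$$
This is a ring homomorphism lifting Frobenius. By Taylor's formula on $E$, the map $g\sigma_1$ is $g\sigma$ translated by the point with logarithm $-f$. Thus $g\sigma_1=\pi h$. This square is cartesian, because $g$ and $h$ are finite étale and Frobenius commutes with étale base change. It follows that $N_h(\sigma_1^*w)=\pi^*N_g(w)=\Lambda$.

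For $k\ge1$ put $l_k=\sigma^*\partial^{k-1}(\partial w/w)$, and let
$$S_0=\sum_{k\ge1}\frac{(-f)^k}{k!}l_k,\qquad S_1=\sum_{k\ge1}\frac{(-f)^{k+1}}{(k+1)!}l_k.$$
Both series lie in the weak completion. Indeed, their $k$th terms have degree $O(k)$ in finitely many fixed elements of it, and $\operatorname{ord}_p(\pi^k/k!)\ge k/4$. We have $S_0=\log(\sigma_1^*w/w^q)$, so
$$\operatorname{Tr}_hS_0=(1-\chi(q)q)\log\Lambda.$$
Using $dl_k=l_{k+1}\sigma^*g^*\omega$, (3.2) and $dw/w=-4\,dz/z$, we find
$$dS_1=-S_0\,df+(S_0+fl_1)\sigma^*g^*\omega=\pi S_0\,h^*\omega-4qf\,\frac{dz}z.$$
Taking the trace along $h$ gives $\pi(1-\chi(q)q)\log\Lambda\cdot\omega=4q\,h_*[f]$ in $H^1_{dR}(E)$. Now apply $V$. Since $Vh_*=g_*V$, we obtain
$$4g_*[Uf]=(1-\chi(q)q)\log\Lambda\cdot\omega.\tag{3.3}$$

On the other hand, (3.2) says that $\theta f=\sum_jg_j(q\sigma^*e_j-\pi e_{jq})$, where $j$ runs over $1,5$. Applying $U$ and (2.3) gives
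$$\bar\pi\,\theta Uf=-\sum_jg_j\big((\alpha(\theta)-\alpha_0)e_j+\beta(\theta)e_j'\big),$$
where $\alpha,\beta$ in the $j$th term belong to $\Psi_j$. We may cancel $\theta$, because $\beta_0=0$ and $\theta$ is injective on odd functions. Hence
$$\bar\pi[Uf]=-\sum_jg_j\big(\alpha_1[e_j]+\beta_1[e_j']\big).$$
Let $x_j$ denote $\alpha_1+s\beta_1$ for $\Psi_j$. By (2.1), $g_*[e_j'-se_j]$ is a multiple of $\eta$. Comparing coefficients of $\omega$ in (3.3), in the basis $\omega,\eta$, we get
$$4(g_1\bar g_1x_1+g_5\bar g_5x_5)=(\chi(q)q-1)\bar\pi\log\Lambda.$$
The same argument applies to $g=\rho_1$ and $h=\rho_q$, with $s$ unchanged. The norm of $w$ along $\rho_1$ is a root of unity, so $x_1+x_5=0$. The result now follows from (2.2). ∎

## 4. Congruences for $P_{[p/6]}(t)\pmod{p^2}$

In this section $m,n\in\mathbb Z_p$ and $p\nmid m(4m^3+27n^2)$. Let $\mu=\exp(\frac14\log c)$. Then
$$A_N(m,n)=\mu^{N-1}A_N(m\mu^{-4},n\mu^{-6}).\tag{4.1}$$
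The rescaled curve has $c^{p-1}=1$, and it has the same $a_p$, $\kappa$ and $\Lambda$.

**Theorem 4.1.** *Let $\kappa$ and $\pi$ be as in Section 1, and let $L=\dfrac{\log\Lambda(\pi)}{4(\bar\zeta-\zeta)}$ be computed on the Deuring lift. Then $L\equiv0\pmod p$ and*
$$\Big(\frac3p\Big)(\sqrt c)^{\frac{p-1}2}P_{[\frac p6]}\Big(\frac n{2c\sqrt c}\Big)\equiv\frac{c^{p-1}+3}4\,a_p-\kappa+L\pmod{p\pi}.$$

Proof. First let $c^{p-1}=1$. After rescaling, the Deuring lift has an equation with coefficients $m,\tilde n$, where $\tilde n\equiv n\pmod\pi$. Apply Theorem 3.1 to it with $q=p$ and $\phi=\pi$. The relation $V\eta=\pi\eta$ means that $\delta_0=\pi$ and $\gamma_0=(\bar\pi-\pi)s$. By Lemma 2.1(ii),
$$\chi(j)(1-\chi(p)p)\bar\pi L=(\bar\pi-\pi)(\alpha_1+s\beta_1)=(\bar\pi-\pi)\alpha_1+\gamma_0\beta_1\equiv\bar\pi\alpha_1\pmod{p^2}.$$
Divide by $\bar\pi$ and use $p^2/\bar\pi=p\pi$. We find that $L\equiv0\pmod p$ and
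$$\chi(j)L\equiv pH(\tilde n)\equiv pH(n)\pmod{p\pi}.$$

Now apply Lemma 2.1 to $E$ itself. Since $F+V=a_p$, its coefficient $\alpha_0$ is $a_p-\kappa$. Also $A_1=1$ and $A_5=-c$ do not depend on $n$. Thus (2.5) gives
$$A_{jp}\equiv\big(a_p-\kappa+j\chi(j)L\big)A_j\pmod{p\pi}\qquad(j=1,5).\tag{4.2}$$
The case $j=1$ is the assertion. For general $c$, use (4.1) and $\mu^{p-1}\equiv(c^{p-1}+3)/4\pmod{p^2}$. ∎

**Remark 4.1.** Taking $(m,n)=(-3,2t)$ lifts (1.1) for every $t\not\equiv\pm1\pmod p$. If $t\equiv\pm1\pmod p$, Taylor's formula gives $P_k(t)\equiv(\pm1)^k\big(1+\binom{k+1}2(\pm t-1)\big)\pmod{p^2}$.

The next congruence reduces modulo $p$, term by term, to Sun's formula for $a_p^2$.

**Corollary 4.1.** *With the same notation,*
$$\Big(\frac{-3m}p\Big)\sum_{k=0}^{[p/6]}\binom{2k}k^2\binom{[\frac p6]+k}{2k}\Big(-\frac{4m^3+27n^2}{16m^3}\Big)^k\equiv a_p^2+2a_p(L-\kappa)\pmod{p^2}.$$

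Proof. Square the congruence of Theorem 4.1. Then use $c^{(p-1)/2}\equiv(\frac cp)\frac{c^{p-1}+1}2\pmod{p^2}$ and Clausen's identity $P_N(t)^2=\sum_k\binom{2k}k^2\binom{N+k}{2k}(\frac{t^2-1}4)^k$. ∎

The term $\kappa$ can be exchanged for a truncated series.

**Corollary 4.2.** *Let $t\in\mathbb Z_p$ with $t^2\not\equiv1\pmod p$, and form $L$ for $Y^2=X^3-3X+2t$. Then*
$$P_{[\frac p6]}(t)\equiv\sum_{k=0}^{p-1}\binom{6k}{3k}\binom{3k}k\Big(\frac{1-t}{864}\Big)^k+\Big(\frac3p\Big)L\pmod{p\pi}.$$

Proof. Let $G(\nu)=\sum_{k<p}\binom\nu k\binom{-1-\nu}k(\frac{1-t}2)^k\in\mathbb Z_p[\nu]$ and $\nu_0=[\frac p6]-\frac p6$. The sum in the statement is $G(\nu_0)$, and
$$6G(\nu_0)\equiv5G(\nu_0+\tfrac p6)+G(\nu_0-\tfrac{5p}6)=5P_{[\frac p6]}(t)+P_{[\frac{5p}6]}(t)\pmod{p^2}.$$
By (4.2), $G(\nu_0)\equiv(\frac3p)(a_p-\kappa)\pmod{p^2}$. Now apply Theorem 4.1. ∎

**Theorem 4.2.** *Suppose that $E$ has CM by an order of discriminant $D$ prime to $p$. Define $\lambda$ by (3.1), and for $N\ge1$ prime to $6$ put*
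$$\xi_q=\frac{q-1}4\log c+\chi(N)(\chi(q)q-1)\lambda.$$
*Then $\lambda\equiv0\pmod p$, and*
$$A_{Np}\equiv\bar\pi\,(1+N\xi_p)A_N\pmod{(Np)^2}\qquad\text{if }\Big(\frac Dp\Big)=1,\tag{4.3}$$
$$A_{Np^2}\equiv-p\,(1+N\xi_{p^2})A_N\pmod{Np^3}\qquad\text{if }\Big(\frac Dp\Big)=-1.\tag{4.4}$$
*Here $\bar\pi$ is the unit root of $x^2-a_px+p$, and the congruences are taken in $W$.*

Proof. By (4.1) we may assume that $c^{p-1}=1$, so that $\log c=0$. Choose $\phi$ with $\phi-\bar\phi=\sqrt D$. This is a unit, so $s\in W$.

Let $(\frac Dp)=1$. By Deuring's reduction theorem [La, Chapter 13], the reduction is ordinary and Frobenius lifts to an endomorphism $\pi$ of $E$. Theorem 3.1 and Lemma 2.1(iii) give $\lambda\in pW$. Put $B_N=A_N'-sA_N$. Since $V\eta=\pi\eta$ and $\Psi_j(N)\equiv\Psi_j(0)\pmod{Np}$, formula (2.5) gives $B_{Np}\equiv\pi B_N\pmod{Np}$. By induction on $\operatorname{ord}_pN$, we have $B_N\in NW$. Lemma 2.1(iii) now yields
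$$A_{Np}\equiv(\bar\pi+N\alpha_1)A_N+N\beta_1(sA_N+B_N)\equiv\big(\bar\pi+N(\alpha_1+s\beta_1)\big)A_N\pmod{(Np)^2}.$$
Thus (4.3) follows from Theorem 3.1.

Let $(\frac Dp)=-1$. Then $a_p=0$, and $-p$ lifts the $p^2$-power Frobenius. In Lemma 2.1(iii) we now also have $\alpha_0=-\delta_0\in pW$. Hence the first row of $\Psi_{jp}(p\theta)\Psi_j(\theta)$ is congruent to $(-p+x\theta,\,0)$ modulo $p^3\theta$, for some $x\in p^2W$. Theorem 3.1 with $q=p^2$ gives $x\equiv-p\chi(j)(p^2-1)\lambda\pmod{p^3}$. This proves $\lambda\in pW$ and (4.4). ∎

## 5. Congruences for eleven values of $t$

Let $E/\mathbb Q$ have CM of discriminant $D\ne-3,-4$, and let $j$ now denote its $j$-invariant. The eleven arguments in [S] are the corresponding values $t=\sqrt{1-1728/j}$. Put
$$d=3|D|,\qquad\langle k\rangle=\frac{\sqrt d+k}{\sqrt d-k},$$
and define $\Lambda_D$ by the table below. The third column is explained in Lemma 5.1, and $\ln$ is the real logarithm.

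| $D$ | $j$ | $(\ell,\lvert k\rvert)$ | $\Lambda_D$ | $\ln\Lambda_D$ |
|---|---|---|---|---|
| $-7$ | $-15^3$ | $(5,1)$ | $\langle1\rangle\langle3\rangle^4$ | 6.7108 |
| $-8$ | $20^3$ | $(5,2)$ | $\langle2\rangle^2\langle4\rangle^2$ | 6.3189 |
| $-11$ | $-32^3$ | $(2,1)$ | $\langle3\rangle\langle5\rangle^2$ | 6.4975 |
| $-12$ | $2\cdot30^3$ | $(5,4)$ | $\langle4\rangle^4=625$ | 6.4378 |
| $-16$ | $66^3$ | $(11,2)$ | $\langle2\rangle^2\langle4\rangle^4$ | 6.4563 |
| $-19$ | $-96^3$ | $(2,5)$ | $\langle5\rangle^2\langle7\rangle$ | 6.4631 |
| $-27$ | $-3\cdot160^3$ | $(2,7),(5,1)$ | $\langle1\rangle\langle7\rangle^3=640$ | 6.4615 |
| $-28$ | $255^3$ | $(5,8),(17,4)$ | $\langle2\rangle^{-8}\langle4\rangle^4\langle6\rangle^4$ | 6.4612 |
| $-43$ | $-960^3$ | $(2,1),(5,7)$ | $\langle7\rangle^7\langle9\rangle^6\langle11\rangle^{-4}$ | 6.4613 |
| $-67$ | $-5280^3$ | $(2,13),(5,11),(11,5)$ | $\langle3\rangle^{-10}\langle5\rangle^5\langle11\rangle^{11}\langle13\rangle^{-5}$ | 6.4613 |
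| $-163$ | $-640320^3$ | $(2,19),(5,13),(23,11),(29,5)$ | $\langle5\rangle^5\langle11\rangle^{11}\langle13\rangle^{13}\langle19\rangle^{10}\langle21\rangle^{-14}$ | 6.4613 |

We work in $\mathbb C$, with $\zeta=(-1+i\sqrt3)/2$, $\phi=(D+i\sqrt{|D|})/2$, $g=\rho_1+\phi\rho_0$ and $\Lambda=\Lambda(\phi)$. Then $(\bar\zeta-\zeta)(\phi-\bar\phi)=\sqrt d$.

**Lemma 5.1.** *Let $\operatorname{ord}$ be a valuation of $\overline{\mathbb Q}$ with $\operatorname{ord}\ell=1$ for a prime $\ell\ne3$, and put $r=\frac13\operatorname{ord}(j/2^{12})$. If $\ell\ge5$ and $r=0$, then $\operatorname{ord}\Lambda=0$. If $r>0$, then $\operatorname{ord}\Lambda=rk$, where $|k|$ is given in the table and the sign of $k$ is fixed by $\operatorname{ord}\frac{k+\sqrt d}2>0$.*

Proof. In the first case $E$ and $C$ have smooth models with $c$ a unit. The map $g$ has nonconstant reduction and $w$ is generically a unit, so $\operatorname{ord}\Lambda=0$.

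Let $r>0$. Use the model $y^2+y=X^3+mX$, with $Y=y+\frac12$. Its invariant is $j=2^{12}3^3m^3/(64m^3+27)$, so $\operatorname{ord}m=r$. The reduction $\bar E$ has the automorphism $\zeta:(X,y)\mapsto(\zeta X,y)$.

The reduction of $C$ has two components, $v=0$ and $u=0$, each identified with $\bar E$ by $\rho_0$. On them $g$ induces $\zeta+\phi$ and $\bar\zeta+\phi$, while $w$ has valuation $-r$ and $r$ respectively. The two degrees add up to $\deg g$. So these components give all extensions along $g$ of the valuation defined by $\bar E$, and
$$\operatorname{ord}\Lambda=rk,\qquad k=\deg(\bar\zeta+\phi)-\deg(\zeta+\phi)=\tfrac12\operatorname{tr}\big((\zeta-\bar\zeta)(\phi-\bar\phi)\big),$$
with degrees and traces taken in $\operatorname{End}\bar E$. It remains to identify $k$.

By (2.2), $k\equiv d\pmod 2$ and $\frac12(k+\sqrt d)=g_1\bar g_1-\deg(\zeta+\phi)$. The action on $\omega$ shows that this number vanishes modulo any proper ideal modulo which $\zeta$ lifts to an automorphism of $E$. Thus it has positive valuation. If $\ell=2$, then $r\ge1$, and $y\mapsto y+mX$ turns the equation into $y^2+y=X^3$ modulo 4. So in that case $16\mid d-k^2$.

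Every $\ell$ that occurs is $\equiv2\pmod3$, so $\operatorname{End}\bar E$ is a maximal order in the quaternion algebra $(-3,-\ell)$. The element $\phi-\bar\phi+\frac k3(\zeta-\bar\zeta)$ anticommutes with $\zeta-\bar\zeta$ and has norm $(d-k^2)/3$. Hence $(d-k^2)/4\ell$ is an integer of the form $a^2+ab+b^2$.

Running through $|k|\le\sqrt d$, these conditions leave the values in the table and two further possibilities: $k^2=d$ for $D=-12,-27$, and $|k|=2$ for $(D,\ell)=(-28,5)$. Reduction is injective on torsion points of order prime to $\ell$, so $\operatorname{End}\bar E/\operatorname{End}E$ has no torsion prime to $\ell$. This excludes $k^2=d$, which would put $\zeta$ in $\mathbb Q(\phi)$. In the other case $x=(1+\sqrt{-7})/2\in\mathbb Q(\phi)$ satisfies $\operatorname{tr}(x\zeta)\in\mathbb Z$, so $x$ and $\zeta$ generate an order. Only one maximal order of $M_2(\mathbb Q_2)$ contains $\zeta$. Thus $x\in\operatorname{End}\bar E$, which is excluded for the same reason. ∎

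**Lemma 5.2.** *Let $t=\sqrt{1-1728/j}>0$ and $x=(1-t)/2$. Then*
$$\big|\ln|\Lambda|-6.4613\big|\le0.6\sqrt d\,|x|+10^{-4}.$$
*For $D=-12$ we have $|\Lambda|=625$.*

Proof. In this proof $\pi=3.14\ldots$. Let $M$ be the mean of $\ln|w|$ on $C(\mathbb C)$ for the measure $|du/Y|^2$. Averaging the constant $\ln|N_g(w)|$ over $E(\mathbb C)$ gives
$$\ln|N_g(w)|=\deg g\cdot\frac{|g_1|^2-|g_5|^2}{|g_1|^2+|g_5|^2}\,M.\tag{5.1}$$
Indeed, the automorphism $(u,v)\mapsto(\zeta u,\bar\zeta v)$ shows that the cross terms vanish, and exchanging $u$ and $v$ changes the sign of $\ln|w|$. By (2.2), $\ln|\Lambda|=\sqrt d\,M$.

For $D=-12$ take $(m,n)=(-15,22)$. The map
$$(u,v,Y)\mapsto\big((u^6+10u^3+5)/u,\ (u^6+4u^3-1)Y\big)$$
has degree 6 onto the curve $Y^2=X^3-1728$, and it pulls $dX/2Y$ back to $-dv/2Y$. The norm of $u$ is 5, so the norm of $w=u^2/5$ is $5^{-4}$. The argument for (5.1) applies to this map and gives $-6M=-4\ln5$. Hence $|\Lambda|=625$.

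In general take $c=1$ and $n=-2t$. In the variable $Z=z^6$ we have $M=\frac13\partial_\nu\ln I$ at $\nu=-\frac16$, where
$$I=\int_{\mathbb C}\frac{|Z|^{-2\nu-2}}{|1-2tZ+Z^2|}\,d^2Z\qquad(-1<\nu<0).$$
By the Dotsenko–Fateev factorization [DF], $I$ is, as a function of complex $t$, a Hermitian form in the solutions of Legendre's equation of degree $\nu$. It is single-valued near $t=1$, so it is a combination of $|P_\nu(t)|^2$ and $\operatorname{Re}\big(P_\nu(t)\overline{P_\nu(-t)}\big)$. It is even in $t$, and $I\sim-\pi\ln|1-t|$ as $t\to1$. Therefore
$$I=\frac{\pi^2}{|\sin\pi\nu|}\operatorname{Re}\big(P_\nu(t)\overline{P_\nu(-t)}\big).$$

Write $P=P_\nu(1-2x)=\sum c_kx^k$ with $c_k=(-\nu)_k(1+\nu)_k/k!^2$, and let $\psi=\Gamma'/\Gamma$. For real $x$ with $0<|x|\le\frac18$, the expansion of $P_\nu(-t)$ at $t=1$ and the Wronskian give $I=\pi P^2J$, where
$$J=2\psi(1)-\psi(-\nu)-\psi(1+\nu)-\ln|x|-\int_0^x\Big(\frac1{(1-x)P^2}-1\Big)\frac{dx}x.$$
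All eleven values of $x$ lie in this range. At $\nu=-\frac16$, Ramanujan's inversion formula in signature 6 [BBG, §11] gives $J=2\pi\operatorname{Im}\tau$, where $\tau$ is the reduced point with $j(\tau)=432/(x(1-x))=j$. Thus $J=\pi\sqrt{|D|}$. With a dot denoting $\partial_\nu$ at $\nu=-\frac16$, we obtain
$$\ln|\Lambda|=\frac{\psi'(\frac16)-\psi'(\frac56)}{\pi\sqrt3}+\frac{2\sqrt d}3\,\frac{\dot P}P+\frac2{\pi\sqrt3}\int_0^x\frac{\dot P\,dx}{x(1-x)P^3}.$$

The first term is $6.46131\ldots$. The $c_k$ are positive and decreasing, with $c_1=\frac5{36}$. Also $|\dot c_1|=\frac23$, and $|\dot c_k|\le c_2\pi\cot\frac\pi6<\frac23$ for $k\ge2$. Hence $P>0.98$ and $|\dot P/P|\le0.78|x|$. The last two terms therefore have total absolute value at most $(0.52\sqrt d+0.35)|x|\le0.6\sqrt d\,|x|$. ∎

**Theorem 5.1.** *Let $E/\mathbb Q$ have one of the eleven discriminants $D$ in the table. Suppose that $m,n$ are $p$-integral and $p\nmid Dm(4m^3+27n^2)$. Then Theorem 4.2 holds with*
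$$\lambda=\frac{\log\Lambda_D}{4\sqrt d}.$$
*In particular, if $(\frac Dp)=1$, then*
$$\Big(\frac3p\Big)(\sqrt c)^{\frac{p-1}2}P_{[\frac p6]}\Big(\frac n{2c\sqrt c}\Big)\equiv\Big(a_p-\frac p{a_p}\Big)\Big(\frac{c^{p-1}+3}4-\frac{\log\Lambda_D}{4\sqrt d}\Big)\pmod{p^2}.$$

Proof. We first show that $|\Lambda|=\Lambda_D$. For $D=-12$ this is part of Lemma 5.2. For the other $D$, put $\varepsilon=|\Lambda|^2/\Lambda_D^2$. Since $\Lambda\in\mathbb Q(\zeta,\sqrt D)$, we have $\varepsilon\in\mathbb Q(\sqrt d)$. The factorization of $\langle k\rangle$ is read off from that of $(d-k^2)/4$. Comparison with Lemma 5.1 shows that $\varepsilon$ is a unit at every prime $\ell\ge5$, and also at 2 when $D\equiv5\pmod8$.

For $D=-27$ it follows that $\varepsilon$ is a power of 3. If $3\nmid D$, the automorphism that fixes $\sqrt D$ and inverts $\zeta$ also inverts $\Lambda$, so $\varepsilon$ has norm 1. The primes not yet treated do not split in $\mathbb Q(\sqrt d)$, and hence $\varepsilon$ is a totally positive unit.

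Suppose that $\varepsilon\ne1$. Then $\frac12|\ln\varepsilon|\ge\frac12\ln\frac{3+\sqrt5}2>0.48$, and for $D=-7$ we have $\frac12|\ln\varepsilon|\ge\frac12\ln\frac{5+\sqrt{21}}2>0.78$. But Lemma 5.2 and the last column of the table give $\frac12|\ln\varepsilon|<0.57$ for $D=-7$, and $\frac12|\ln\varepsilon|<0.32$ in the other cases. Therefore $\varepsilon=1$.

Now embed $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$. The conjugate $\bar\Lambda$ is the norm formed with $\bar\zeta,\bar\phi$ in place of $\zeta,\phi$. By the last assertion of Theorem 3.1, $\log\bar\Lambda=\log\Lambda$. Since $\Lambda\bar\Lambda=\Lambda_D^2$, this gives the value of $\lambda$. The final congruence is (4.3) with $N=1$, because $\bar\pi\equiv a_p-p/a_p\pmod{p^2}$. ∎

**Corollary 5.1.** *Congruence (1.3) holds for every prime $p\equiv1\pmod3$.*

Proof. Take $(m,n)=(-15,22)$. Then $c=5$, $\lambda=\frac16\log5$, and $a_p=2A$ by [S, (2.3)]. For $N=1$ we have $\xi_p=\frac5{12}\log5^{p-1}$, so $1+\xi_p\equiv(5^p+7)/12\pmod{p^2}$. Now apply (4.3). ∎

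**Remark 5.1.** The exponent 2 in (4.3) cannot be raised. For $(m,n)=(-15,22)$, $p=13$ and $N=1$, the two sides are congruent to $119$ and $-50$ modulo $13^3$.
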